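\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\sign}{sign}

\title[Least action Rayleigh-Taylor subsolutions]{Uniqueness, optimal regularity and admissibility of least action Rayleigh-Taylor subsolutions}
\author{Claude}
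\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the degenerate variational problem that Gebhard, Hirsch and Kolumb\'an derived from the least action principle for Rayleigh-Taylor subsolutions, and for which they found a partially regular minimizer. For any time independent potential with Lipschitz force we prove that the minimizer is unique up to time translations and has no mixed resting regions. Its mixing zone is bounded by four $\cC^2$ arcs, across which it has the optimal regularity $\cC^{1,1}$. We characterize the potentials for which the initial jump of the energy vanishes on a finite time interval, and we determine the initial growth of the mixing zone. The proofs use the time at which two particles cross as the unknown, which makes the problem convex.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Convex integration, brought to fluid dynamics by De Lellis and Sz\'ekelyhidi \cite{DS}, turns a suitable averaged flow, called a subsolution, into infinitely many turbulent weak solutions. For the Rayleigh-Taylor instability this was carried out in \cite{GK1,GKS}. Subsolutions are far from unique, so a selection principle is needed. One candidate is maximal energy dissipation among self-similar subsolutions \cite{GK1,GK2,KO}. A second one, which is global in time, was proposed by Gebhard, Hirsch and Kolumb\'an \cite{GHK}: minimize the action.

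The underlying equations are the Euler equations in Boussinesq approximation,
\begin{equation}\label{eq:bou}
\partial_t\mathbf v+\divv(\mathbf v\otimes\mathbf v)+\nabla p=-\rho gAe_d,\qquad \divv\mathbf v=0,\qquad \partial_t\rho+\divv(\rho\mathbf v)=0,
\end{equation}
in the box $(0,1)^{d-1}\times(-L,L)$ with impermeable walls. Here $g$ is the gravitational acceleration and $A$ the Atwood number. Initially $\mathbf v=0$ and $\rho=\sign x$, where $x$ denotes the height. The horizontally averaged density and its vertical flux are written as $u_x$ and $-u_t$ for a function $u$ on $\Omega:=(0,T)\times(-L,L)$. With $U(x):=L-|x|$, the problem of \cite{GHK} is to
\begin{equation}\label{eq:problem}
\text{minimize}\quad \cA_T(u):=\int_\Omega F(\nabla u)-V(x,u)\,dt\,dx\quad\text{over }u\in X_T,
\end{equation}
where
\[
X_T:=\{u\in H^1(\Omega):\ |u_x|\le1,\ u(\cdot,\pm L)=0,\ u(0,\cdot)=-U,\ u(T,\cdot)=U\}
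\]
and
\[
F(p):=\frac{p_1^2}{2(1-p_2^2)}\ \text{ if }|p_2|<1,\qquad F(0,\pm1):=0,\qquad F:=+\infty\ \text{ otherwise.}
\]
The profiles $-U$ and $U$ describe the unstable and the stable stratification. Pure gravity corresponds to $V=-gAz$. Dissipation is modeled by an additional term, the model case of \cite{GHK} being
\begin{equation}\label{eq:model}
V(x,z)=-gAz+\frac{3gA}{4L}\big(z+U(x)\big)^2.
\end{equation}

The main result of \cite{GHK}, Theorems 1.1 and 8.1 there, assumes five conditions on $V$. It provides one continuous minimizer and an open set on which this minimizer is $\cC^2$ with $u_t>0$ and $|u_x|<1$, while $u_t=0$ a.e.\ elsewhere. The initial kinetic energy is shown to be $O(1/T)$, whereas the energy inequality for \eqref{eq:bou} requires it to be zero. Section 8.2 of \cite{GHK} asks whether mixed resting regions, where $u_t=0$ and $|u_x|<1$, can be excluded. It also asks about uniqueness, global regularity, and the shape and growth of the mixing zone. We know of no later progress on these questions; the subsequent papers \cite{GK2,KO} concern selection by dissipation.

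We answer these four questions and decide when the initial kinetic energy vanishes. In short, the results are as follows.

\begin{theorem}\label{thm:intro}
Let $V=V(x,z)$ be continuous with $\partial_zV$ Lipschitz. Then \eqref{eq:problem} has a minimizer, which is unique up to translations in time. Its mixing zone $\Omega'=\{|u|<U\}$ is bounded by four $\cC^2$ arcs. On $\Omega'$ it is $\cC^2$ with $u_t>0$, $|u_x|<1$, and outside $u_t=0$, $|u_x|=1$ a.e. Across the arcs it is $\cC^{1,1}$ and not $\cC^2$.

For the potential \eqref{eq:model} there is $T^*\in(0,\infty)$ such that the initial kinetic energy vanishes if and only if $T\ge T^*$. For $T=T^*$ the mixing zone opens like $|x|<(\frac12+o(1))gAt^2$, and the minimizer induces infinitely many solutions of \eqref{eq:bou} that satisfy the energy inequality.
\end{theorem}

Section \ref{sec:crossing} contains the change of variables on which everything rests, and Section \ref{sec:results} the precise statements. Results of \cite{GHK} are numbered as in its arXiv version.

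\section{The action functional for crossing times}\label{sec:crossing}

\subsection{Notation}
Let $D:=\{(x,z):|x|+|z|<L\}$. Our standing assumption is
\begin{equation}\label{eq:V}\tag{$\text{V}_{\text{Lip}}$}
V\in\cC^0(\overline D),\quad\text{and }\partial_zV\text{ exists and is Lipschitz continuous on }\overline D.
\end{equation}
Let $\cP$ be the set of $1$-Lipschitz functions on $[-L,L]$ that vanish at $\pm L$, and put
\[
\cV(\varphi):=\int_{-L}^LV(x,\varphi(x))\,dx,\qquad\varphi\in\cP.
\]
The set $\cP$ is compact in the uniform norm. The graphs of its elements lie in $\overline D$, and $\varphi(0)=\pm L$ only for $\varphi=\pm U$. Every $u\in X_T$ is a continuous curve in $L^2(-L,L)$ with values in $\cP$, and is therefore continuous on $\overline\Omega$.

After dividing $t,x,u$ by $L$ we may assume $L=1$. We do so in the rest of this section and in Sections \ref{sec:discrete}--\ref{sec:further}.

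\subsection{Reformulation}
We identify $D$ with $Q:=(0,1)^2$ through
\[
x=a-b,\qquad z=a+b-1,\qquad dx\,dz=2\,da\,db.
\]
At $z=u(t,x)$, the numbers $a$ and $b$ are the amounts of heavy and light fluid below the height $x$. We set $W:=-4\partial_zV$ and fix $M>0$ which bounds both $|W|$ and the Lipschitz constant of $W$ on $\overline Q$. Note that
\begin{equation}\label{eq:VW}
\cV(-U)-\cV(\varphi)=\frac12\int_{Q\cap\{z<\varphi(x)\}}W\,da\,db .
\end{equation}

Suppose that $u\in X_T$ is $\cC^1$ with $u_t>0$, $|u_x|<1$ on $\{|u|<U\}$, and define $\tau$ by $u(\tau(x,z),x)=z$. Thus $\tau(a,b)$ is the time at which the heavy particle with label $a$ crosses the light particle with label $b$. With $v_1:=1/\tau_a$ and $v_2:=1/\tau_b$ we have
\begin{equation}\label{eq:hodo}
u_t=\frac1{\tau_z}=\frac{2v_1v_2}{v_1+v_2},\qquad u_x=-\frac{\tau_x}{\tau_z}=\frac{v_1-v_2}{v_1+v_2}.
\end{equation}
Hence $F(\nabla u)=\frac14(v_1+v_2)u_t$, and
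\begin{equation}\label{eq:kin}
\int_\Omega F(\nabla u)\,dt\,dx=\frac12\int_Qv_1+v_2\,da\,db.
\end{equation}
An integration by parts in the potential term gives $\cA_T(u)=\frac12J(\tau)-T\cV(U)$, where
\[
J(\tau):=\int_Q\frac1{\tau_a}+\frac1{\tau_b}-W\tau\,da\,db .
\]
This functional is convex for every $V$. Its Euler-Lagrange equation is
\begin{equation}\label{eq:EL}
\cN[\tau]:=\divv\sigma[\tau]=W,\qquad\sigma[\tau]:=(\tau_a^{-2},\tau_b^{-2}).
\end{equation}
Resting regions inside $\{|u|<U\}$ would correspond to jumps of $\tau$. We will construct a regular minimizer of $J$ and show afterwards that it accounts for all minimizers of $\cA_T$.

Near $\partial Q$ the function $\tau$ behaves like a square root. We therefore introduce angles $\alpha,\beta\in[0,\pi]$ by $a=\frac12(1-\cos\alpha)$, $b=\frac12(1-\cos\beta)$. With $\theta(a):=a(1-a)$ we have
\begin{equation}\label{eq:angles}
\begin{gathered}
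\sigma[\tau]=\big(\theta(a)\tau_\alpha^{-2},\theta(b)\tau_\beta^{-2}\big),\\
8J(\tau)=\int_{(0,\pi)^2}\Big(\frac{\sin\alpha}{\tau_\alpha}+\frac{\sin\beta}{\tau_\beta}-2W\tau\Big)\sin\alpha\sin\beta\,d\alpha\,d\beta.
\end{gathered}
\end{equation}
A function is called \emph{angle-Lipschitz} if it is Lipschitz in $(\alpha,\beta)$. Let $\cY$ be the set of angle-Lipschitz functions $\overline Q\to[0,T]$ that are nondecreasing in both variables.

We will use two symmetries of the problem. One exchanges $a$ and $b$. The other, time reversal, replaces $\tau$ and $W$ by $T-\tau(1-a,1-b)$ and $-W(1-a,1-b)$.

\section{The minimizers of the variational problem}\label{sec:results}

We extend elements of $X_T$ by $-U$ for $t<0$ and by $U$ for $t>T$, and we write $E_{kin}(t):=\int_{-L}^LF(\nabla u(t,x))\,dx$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:V} and let $T>0$. Then \eqref{eq:problem} has a minimizer, and every minimizer $u$ has the following properties.
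\begin{enumerate}[a)]
\item There are times $0\le t_0<t_\pm<t_1\le T$ and continuous functions $h_\pm$ on $[t_0,t_1]$ with $h_\pm(t_0)=h_\pm(t_1)=0$ and $h_\pm(t_\pm)=L$ such that
\[
\Omega':=\{|u|<U\}=\{(t,x):t_0<t<t_1,\ -h_-(t)<x<h_+(t)\}.
\]
The function $h_\pm$ is $\cC^2$ with nonzero derivative on $(t_0,t_\pm)$ and on $(t_\pm,t_1)$.
\item On $\Omega'$ the function $u$ is $\cC^2$ with $u_t>0$ and $|u_x|<1$. Almost everywhere outside $\Omega'$ we have $u_t=0$ and $|u_x|=1$.
\item With $\Sigma:=\{(t,0):t\notin(t_0,t_1)\}\cup\{(t_+,L),(t_-,-L)\}$ we have $u\in\cC^{1,1}_{loc}(\overline\Omega\setminus\Sigma)$. The Hessian of $u$ jumps at every point of $\partial\Omega'\setminus\Sigma$.
\item The sum $E_{kin}(t)+\cV(u(t,\cdot))$ is constant on $(0,T)$. The limits $k_0:=E_{kin}(0+)$ and $k_1:=E_{kin}(T-)$ satisfy $k_0t_0=k_1(T-t_1)=0$.
\item If $k_0+k_1>0$, then $u$ is the only minimizer. Otherwise the minimizers are exactly the translates $u(\cdot-s,\cdot)$ with $-t_0\le s\le T-t_1$.
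\end{enumerate}
\end{theorem}

By b) and d), the second case in e) can occur only if the set of maximizers of $\cV$ on $\cP$ is $\{-U,U\}$. In both cases $k_0=k_0(T)$ does not depend on the minimizer. To say when it vanishes, we call the profile $\pm U$ \emph{nondegenerate} if
\[
\inf_{0<|x|\le L}\ \frac{\pm1}{x}\int_0^x\partial_zV(s,\pm U(s))\,ds>0 .
\]

\begin{theorem}\label{thm:adm}
Under \eqref{eq:V} the following are equivalent.
\begin{enumerate}[(i)]
\item There is $T>0$ with $k_0(T)=0$.
\item There is $c>0$ with $\cV(-U)-\cV(\varphi)\ge c\int_{-L}^L(U^2-\varphi^2)\,dx$ for all $\varphi\in\cP$.
\item We have $\cV(\varphi)<\cV(-U)$ for all $\varphi\in\cP\setminus\{\pm U\}$, the profile $-U$ is nondegenerate, and so is $U$ if $\cV(U)=\cV(-U)$.
\end{enumerate}
If they hold, there is $T^*\in(0,\infty)$ such that $k_0(T)=0$ exactly for $T\ge T^*$. For $T=T^*$ the minimizer is unique and has $t_0=0$, $t_1=T^*$. For $T>T^*$ every minimizer is a time translate of it.
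\end{theorem}

\begin{theorem}\label{thm:growth}
Assume \eqref{eq:V}. If $k_0>0$, then $h_\pm(t)=(3+o(1))(k_0t^2/2)^{1/3}$ as $t\downarrow0$. If $k_0=0$, then
\[
h_\pm(t)=(\lambda_\pm+o(1))(t-t_0)^2\quad\text{as }t\downarrow t_0,
\]
where $\lambda_\pm>0$ and $\lambda_++\lambda_-=-\partial_zV(0,-L)$. If $V$ is even in $x$, then $h_+=h_-$.
\end{theorem}

\begin{remark}\label{rem:model}
The potential \eqref{eq:model} satisfies (ii) with $c=gA/(2L)$. Indeed, $\psi:=\varphi+U\ge0$ satisfies $\int\psi^2=-2\int x\psi\psi'\le4\int|x|\psi$, and
\[
\cV(-U)-\cV(\varphi)-\frac{gA}{2L}\int_{-L}^L(U^2-\varphi^2)\,dx=\frac{gA}{4L}\int_{-L}^L\big(4|x|\psi-\psi^2\big)\,dx.
\]
Pure gravity satisfies (ii) as well, since $U^2-\varphi^2\le2L\psi$.
\end{remark}

\begin{remark}
Condition $(\text{V}_{\text{sup}})$ of \cite{GHK} asks that $\pm U$ be the maximizers of $\cV$ among all continuous $\varphi$ with $|\varphi|\le U$. This forces $\pm\partial_zV(x,\pm U(x))\ge0$, so that (iii) reduces to $\partial_zV(0,-L)<0<\partial_zV(0,L)$. For small $\varepsilon>0$, a suitable extension of $V=-\varepsilon x^2(U^2-z^2)$ satisfies all five conditions of \cite{GHK}, and yet $k_0(T)>0$ for every $T$.
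\end{remark}

As explained in \cite[Section 3]{GHK}, the regularity theories of De Silva and Savin \cite{DSS} and of Colombo and Figalli \cite{CF} do not apply to \eqref{eq:problem}. What helps in \eqref{eq:EL} is that the operator is a sum of two one-dimensional operators. We estimate the modulus of continuity of $\tau$ by a two-point maximum principle in the spirit of Ishii and Lions \cite{IL} and Andrews and Clutterbuck \cite{AC}, doubling only one of the two variables. The opposite gradient bound is of Bernstein type.

At $\partial Q$ we interpret the degeneracy as a radial axis in higher dimension. This idea is used by Mu\~noz \cite{Mu} for free boundaries in one-dimensional mean field games, following the Lagrangian analysis of \cite{CMP}. Uniqueness follows from the classical method of fields of extremals. The explicit flow with mixing zone of width $t^{2/3}$, on which two of our barriers are modeled, is due to Duchon and Robert \cite{DR}. Brenier \cite{Br2} showed that it is minimizing for his generalized least action principle \cite{Br1}.

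Section \ref{sec:discrete} proves the two gradient bounds for a finite difference version of $J$, and Section \ref{sec:limit} passes to the limit. Section \ref{sec:reg} treats the regularity of $\tau$. Theorem \ref{thm:main} is proved in Section \ref{sec:cal}, and Theorems \ref{thm:adm} and \ref{thm:growth} in Section \ref{sec:further}. There we also show that Lipschitz continuity in \eqref{eq:V} cannot be replaced by H\"older continuity.

\section{A discrete approximation}\label{sec:discrete}

\subsection{The discrete variational problem}
Let $n$ be large, $\delta:=\pi/n$ and $S_i:=\sin(i\delta)$. Let $W_{ij}$ be the value of $W$ at $(\alpha,\beta)=(i\delta,j\delta)$. We consider arrays $(\tau_{ij})_{1\le i,j\le n-1}$ with values in $[0,T]$ that are strictly increasing in both indices, and put
\[
P_{ij}:=\frac{\tau_{i+1,j}-\tau_{ij}}\delta,\qquad R_{ij}:=\frac{\tau_{i,j+1}-\tau_{ij}}\delta,
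\]
\[
J_n:=\frac{\delta^2}8\sum_{i,j}S_iS_j\Big(\frac{S_{i+1}}{P_{ij}}+\frac{S_{j+1}}{R_{ij}}-2W_{ij}\tau_{ij}\Big).
\]
Here and below, a term with an undefined difference quotient carries the factor $S_0=S_n=0$ and is omitted. Since $J_n\to\infty$ when a difference quotient tends to zero, a minimizer exists. We fix one. The derivative of $J_n$ with respect to $\tau_{ij}$ is $\frac18\delta^2S_iS_j(N^1_{ij}+N^2_{ij}-2W_{ij})$, where
\[
N^1_{ij}:=\frac{S_{i+1}P_{ij}^{-2}-S_{i-1}P_{i-1,j}^{-2}}\delta,\qquad N^2_{ij}:=\frac{S_{j+1}R_{ij}^{-2}-S_{j-1}R_{i,j-1}^{-2}}\delta.
\]
Therefore
\begin{equation}\label{eq:dEL}
N^1_{ij}+N^2_{ij}\ge2W_{ij}\ \text{ if }\tau_{ij}<T,\qquad N^1_{ij}+N^2_{ij}\le2W_{ij}\ \text{ if }\tau_{ij}>0.
\end{equation}

\subsection{A priori bounds}
The first bound is the one that excludes resting regions.

\begin{lemma}\label{lem:upper}
For large $n$ we have $P_{ij},R_{ij}\le K:=2M^{-1/2}e^{T\sqrt M}$.
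\end{lemma}

\begin{proof}
By symmetry it suffices to treat $P$. The numbers $\omega_l:=\max_{i,j}(\tau_{i+l,j}-\tau_{ij})$, $0\le l\le n-2$, are strictly increasing. Put $w_l:=\delta^2(\omega_{l+1}-\omega_l)^{-2}$, so that $\max P_{ij}=w_0^{-1/2}$.

Let $l\ge1$ with $(l+2)\delta\le1$. Let $\omega_l$ be attained at $(i,j)$, and put $i':=i+l$. Comparison with the same pair of indices in the rows $j\pm1$ gives $R_{i'j}\le R_{ij}$ and $R_{i',j-1}\ge R_{i,j-1}$. Hence $N^2_{i'j}\ge N^2_{ij}$. Moving one of the indices $i,i'$ by one step gives
\[
P_{i'j}^{-2},\ P_{i-1,j}^{-2}\ge w_l,\qquad P_{i'-1,j}^{-2},\ P_{ij}^{-2}\le w_{l-1}.
\]
Since $\tau_{i'j}>0$ and $\tau_{ij}<T$, we obtain from \eqref{eq:dEL}
\[
(S_{i'+1}+S_{i-1})w_l-(S_{i'-1}+S_{i+1})w_{l-1}\le2\delta(W_{i'j}-W_{ij})\le M\delta\big(\cos i\delta-\cos i'\delta\big).
\]
We divide by $2\sin((i+i')\delta/2)>0$. With $c_l:=\cos(l\delta/2)$ this yields
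\[
c_{l+2}w_l-c_{l-2}w_{l-1}\le M\delta\sin(l\delta/2)\le M(c_{l-2}-c_{l+2}),
\]
where we used $c_{l-2}-c_{l+2}=2\sin\delta\,\sin(l\delta/2)$. Hence $c_{l-1}c_lc_{l+1}c_{l+2}(w_l+M)$ is nonincreasing in $l$, and so $w_l+M\le c_{l+2}^{-4}(w_0+M)$. Since $\cos^{-4}(s/2)\le1+s^2$ on $[0,1]$, we arrive at
\[
w_l\le2w_0+M(l+2)^2\delta^2\qquad\text{for }l\ge0,\ (l+2)\delta\le1 .
\]
Summing $\omega_{l+1}-\omega_l=\delta w_l^{-1/2}$ over these $l$, we find
\[
T\ge\int_{2\delta}^1\frac{ds}{\sqrt{2w_0}+\sqrt M s}\ge\frac1{\sqrt M}\log\frac{\sqrt M}{\sqrt{2w_0}+2\delta\sqrt M}.
\]
Thus $\sqrt{2w_0}\ge\sqrt M(e^{-T\sqrt M}-2\delta)$, which gives the claim for small $\delta$.
\end{proof}

The second bound controls the velocities away from the initial and final time. Let $\Psi(t):=t(T-t)/T$.

\begin{lemma}\label{lem:lower}
There is $\mu_0=\mu_0(M,T)>0$ such that $P_{ij},R_{ij}\ge\mu_0\Psi(\tau_{ij})$ for large $n$.
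\end{lemma}

\begin{proof}
In this proof $C$ and the $O$-terms involve only absolute constants. On $[0,T]$ we have $\Psi\le T/4$, $|\Psi'|\le1$, and
\begin{equation}\label{eq:Psi}
\Psi(t+s)=\Psi(t)+s\Psi'(t)-s^2/T.
\end{equation}
Put $\xi(\alpha):=3-\sin\alpha$, $\xi_i:=\xi((i+\frac12)\delta)$ and $\chi_i:=\xi_i^{-1/2}\in[\frac12,1]$. Let $\mu>0$ be the largest number such that, for all indices,
\begin{equation}\label{eq:mu}
P_{ij}\ge\mu\chi_i\Psi(\tau_{ij}),\qquad R_{ij}\ge\mu\chi_j\Psi(\tau_{ij}).
\end{equation}
We have to bound $\mu$ from below, so we may assume that $\mu$ is smaller than a small absolute constant. By symmetry we may also assume that equality holds in the first inequality at $(i,j)$. Write
\[
\Psi_0:=\Psi(\tau_{ij})>0,\qquad\Psi_1:=\Psi'(\tau_{ij}),\qquad\varepsilon:=\mu\chi_i\delta,\qquad\lambda:=(1+\varepsilon\Psi_1)^{-2}.
\]
Then $0<\tau_{ij}<\tau_{i+1,j}=\tau_{ij}+\varepsilon\Psi_0<T$. So \eqref{eq:dEL} holds with equality at both nodes, and
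\begin{equation}\label{eq:B0}
(N^1_{i+1,j}-\lambda N^1_{ij})+(N^2_{i+1,j}-\lambda N^2_{ij})=2W_{i+1,j}-2\lambda W_{ij}\ge-CM\delta .
\end{equation}

\emph{The second bracket.} From \eqref{eq:mu} for $P_{i,j\pm1}$ and from \eqref{eq:Psi} we get
\begin{align*}
R_{i+1,j}&\ge R_{ij}\big(1+\varepsilon\Psi_1-\varepsilon\delta R_{ij}/T\big),\\
R_{i+1,j-1}&\le R_{i,j-1}\big(1+\varepsilon\Psi_1+\varepsilon\delta R_{i,j-1}/T\big),
\end{align*}
where $\delta R_{ij},\delta R_{i,j-1}\le T$. Moreover $R_{ij}\ge\mu\Psi_0/2$, and $\Psi_0\le\Psi(\tau_{i,j-1})+\delta R_{i,j-1}\le3R_{i,j-1}/\mu$. It follows that
\begin{equation}\label{eq:B2}
N^2_{i+1,j}-\lambda N^2_{ij}\le\frac{C\varepsilon}T\Big(\frac{S_{j+1}}{R_{ij}}+\frac{S_{j-1}}{R_{i,j-1}}\Big)\le\frac{C\delta}{T\Psi_0}.
\end{equation}

\emph{The first bracket.} Let $p_m:=P_{mj}/(\mu\Psi_0)$, so that $p_i^{-2}=\xi_i$. By \eqref{eq:mu} and \eqref{eq:Psi},
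\[
p_{i+1}\ge\chi_{i+1}(1+\varepsilon\Psi_1-\varepsilon^2),\qquad p_{i-1}(1+\mu\delta\chi_{i-1}\Psi_1)\ge\chi_{i-1}\big(1-\tfrac14\mu^2\delta^2p_{i-1}^2\big).
\]
Since $\mu\delta\chi_{i-1}=\varepsilon+O(\mu\delta^2)$, these inequalities imply
\[
p_{i+1}^{-2}\le\lambda\xi_{i+1}+C\mu\delta^2,\qquad\lambda p_{i-1}^{-2}\le\xi_{i-1}+C\mu\delta^2 .
\]
For the second estimate one may assume $p_{i-1}\le2$, as it is trivial otherwise. Consequently
\[
\mu^2\Psi_0^2\,\delta\,(N^1_{i+1,j}-\lambda N^1_{ij})\le\lambda(S_{i+2}\xi_{i+1}-S_{i+1}\xi_i)-(S_i\xi_i-S_{i-1}\xi_{i-1})+C\mu\delta^2 .
\]
The first parenthesis on the right is $O(\delta)$, and $\lambda=1+O(\mu\delta)$. By Taylor expansion at $\alpha=(i+\frac12)\delta$, the right-hand side equals
\[
\delta^2\big(\xi''\sin\alpha+3\xi'\cos\alpha-2\xi\sin\alpha+O(\mu+\delta)\big).
\]
The main term is $-3-6\sin\alpha+6\sin^2\alpha\le-3$. For small $\mu$ and $\delta$ we conclude that $N^1_{i+1,j}-\lambda N^1_{ij}\le-2\delta(\mu\Psi_0)^{-2}$. Together with \eqref{eq:B0} and \eqref{eq:B2} this gives
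\[
2\le C\mu^2(M\Psi_0^2+\Psi_0/T)\le C\mu^2(MT^2+1).\qedhere
\]
\end{proof}

\section{Convergence and comparison}\label{sec:limit}

\begin{proposition}\label{prop:limit}
The functional $J$ has a minimizer $\tau$ in $\cY$ with
\begin{equation}\label{eq:bounds}
\mu_0\Psi(\tau)\le\tau_\alpha,\tau_\beta\le K\quad\text{a.e.}
\end{equation}
\end{proposition}

\begin{proof}
Interpolate the discrete minimizers $\tau^n$ bilinearly on $[\delta,\pi-\delta]^2$, and extend them to $[0,\pi]^2$ by composing with the nearest point projection. By Lemma \ref{lem:upper} a subsequence converges uniformly to some $\tau\in\cY$. Viewed as piecewise constant functions, the difference quotients converge weakly-$*$ to $\tau_\alpha,\tau_\beta$ on compact subsets of $(0,\pi)^2$. Lemmas \ref{lem:upper} and \ref{lem:lower} thus give \eqref{eq:bounds}. Since $p\mapsto1/p$ is convex and positive, \eqref{eq:angles} shows that $J(\tau)\le\liminf J_n(\tau^n)$.

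Let $\phi\in\cY$ be smooth in the angles with positive derivatives. Its restrictions to the grids are competitors, and $J_n(\phi)\to J(\phi)$. Hence $J(\tau)\le J(\phi)$. This inequality extends to all $\phi\in\cY$ with $\phi_\alpha,\phi_\beta$ bounded away from zero: compose with a slight contraction of the square, mollify, and use dominated convergence. For general $\phi\in\cY$, apply it to $(1-\varepsilon)\phi+\varepsilon T(\alpha+\beta)/(2\pi)$, use the convexity of $J$, and let $\varepsilon\to0$.
\end{proof}

From now on $\tau$ denotes this minimizer. We write $\sigma=(\sigma_1,\sigma_2)=(v_1^2,v_2^2):=\sigma[\tau]$, $t_0:=\tau(0,0)$ and $t_1:=\tau(1,1)$. The outer normal of $Q$ is $\nu$.

Let $O\subset\overline Q$ be relatively open. A \emph{barrier} on $O$ is a locally angle-Lipschitz function $\phi\le T$ on $O$ with the following properties: it is $\cC^2$ with $\phi_a,\phi_b>0$ in $O\cap Q$, the field $\sigma[\phi]$ extends continuously to $O$ with $\sigma[\phi]\cdot\nu\ge0$ on $O\cap\partial Q$, and $\cN[\phi]$ is locally bounded on $O$.

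\begin{lemma}\label{lem:comp}
Let $\phi$ be a barrier on $O$. If $O':=\{\phi>\tau\}$ is relatively compact in $O$ and $\cN[\phi]<W$ in $O'\cap Q$, then $\phi\le\tau$ on $O$.
\end{lemma}

\begin{proof}
Let $\zeta:=(\phi-\tau)_+$, extended by zero. Then $\tau+\zeta\in\cY$. By convexity we have $1/\phi_a-1/\tau_a\le-\phi_a^{-2}\zeta_a$ on $O'$, and likewise for $b$. Hence
\[
0\le J(\tau+\zeta)-J(\tau)\le-\int_Q\big(\sigma[\phi]\cdot\nabla\zeta+W\zeta\big)\le\int_Q(\cN[\phi]-W)\zeta ,
\]
which forces $\zeta=0$.
\end{proof}

We put $r:=\sqrt a+\sqrt b$. For $\phi=\Phi(r)$ one has $\sigma[\phi]=4\Phi'(r)^{-2}(a,b)$, and the field $r^{-4}(a,b)$ is divergence free.

\begin{lemma}\label{lem:cubic}
There is $c>0$ with $\tau\ge cr^3$. Moreover $0<\tau<T$ on $\overline Q\setminus\{(0,0),(1,1)\}$.
\end{lemma}

\begin{proof}
Let $\phi:=\varepsilon\int_0^rs^2(17-s^4)^{-1/2}ds$, noting that $r\le2$. Then $\sigma[\phi]=4\varepsilon^{-2}(17r^{-4}-1)(a,b)$ and $\cN[\phi]=-8\varepsilon^{-2}$. For small $\varepsilon$, Lemma \ref{lem:comp} applies to $\phi-\eta$ on $\overline Q\setminus\{(0,0)\}$ for every $\eta>0$. Hence $\tau\ge\phi$. Time reversal gives the corresponding bound for $T-\tau$.
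\end{proof}

Let $\zeta$ be angle-Lipschitz and vanish near $(0,0)$ and $(1,1)$. By \eqref{eq:bounds} and Lemma \ref{lem:cubic}, $\tau+\varepsilon\zeta\in\cY$ for small $|\varepsilon|$. Therefore
\begin{equation}\label{eq:weak}
\int_Q\big(\sigma\cdot\nabla\zeta+W\zeta\big)\,da\,db=0 .
\end{equation}

\section{Regularity up to the boundary}\label{sec:reg}

Call a point of $\overline Q$ \emph{good} if $\tau_\alpha$ and $\tau_\beta$ are bounded away from zero in a relative neighborhood of it. By \eqref{eq:bounds} every point with $0<\tau<T$ is good. So only $(0,0)$ and $(1,1)$ can fail to be good.

We use the following consequence of the De Giorgi-Nash and Schauder theories \cite[Chapter 8]{GT}. An $H^1_{loc}$ solution of $\divv(B\nabla s)=f$, with $B$ bounded and uniformly elliptic and $f$ bounded, is locally H\"older continuous. It is $\cC^1$ if $B$ is H\"older continuous.

\begin{proposition}\label{prop:reg}
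We have $\tau\in\cC^2(Q)$. Near each good point of $[0,1)^2$, the quotients $s_1:=\sigma_1/a$ and $s_2:=\sigma_2/b$ are positive $\cC^1$ functions of $(a^{1/4},b^{1/4})$ up to the boundary. The same holds with $a$ replaced by $1-a$, or $b$ by $1-b$, or both. In particular $\sigma$ is continuous on the set of good points, and $\sigma\cdot\nu=0$ on the four open edges.
\end{proposition}

\begin{proof}
Locally in $Q$, the gradient of $\tau$ stays in a compact subset of $(0,\infty)^2$, where \eqref{eq:EL} is uniformly elliptic. Difference quotients in \eqref{eq:weak} give $\tau\in H^2_{loc}(Q)$. The quoted result, applied twice to the equations for $\tau_a$ and $\tau_b$, gives $\tau\in\cC^2(Q)$. The identity $\tau_{ab}=\tau_{ba}$ reads $\partial_a\sigma_2=(\sigma_2/\sigma_1)^{3/2}\partial_b\sigma_1$. Differentiating \eqref{eq:EL} with respect to $a$, we therefore find in the weak sense
\begin{equation}\label{eq:sigma}
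\partial_a^2\sigma_1+\partial_b\big((\sigma_2/\sigma_1)^{3/2}\partial_b\sigma_1\big)=W_a\in L^\infty(Q).
\end{equation}
The symmetric equation holds for $\sigma_2$. Both keep their form under $a\mapsto1-a$ and $b\mapsto1-b$, so it suffices to consider a good point in $[0,1)^2$. Near it, $s_1$ and $s_2$ lie between positive constants by \eqref{eq:angles} and \eqref{eq:bounds}.

Substitute $a=|Y|^4$, $b=|Z|^4$ with $Y\in\R^6$, $Z\in\R^4$, and let $\kappa:=(s_2/s_1)^{3/2}$. The two terms in \eqref{eq:sigma} become
\[
\frac1a\,\partial_a(a^2\partial_as_1)=\frac{\Delta_Ys_1}{16|Y|^2},\qquad\frac1{\sqrt a}\,\partial_b(b^{3/2}\kappa\,\partial_bs_1)=\frac{\divv_Z(\kappa\nabla_Zs_1)}{16|Y|^2}.
\]
So $s_1$ is a bounded solution of the uniformly elliptic equation
\begin{equation}\label{eq:lift}
\Delta_Ys_1+\divv_Z(\kappa\nabla_Zs_1)=16|Y|^2W_a
\end{equation}
in an open subset of $\R^{10}$, away from $\{Y=0\}\cup\{Z=0\}$. The latter set has codimension four. Hence there are cutoffs $\chi_\varepsilon$ vanishing near it with $\chi_\varepsilon\to1$ a.e.\ and $\nabla\chi_\varepsilon\to0$ in $L^2_{loc}$. Testing with $s_1\eta^2\chi_\varepsilon^2$, $\eta\in\cC_c^\infty$, shows that $s_1\in H^1_{loc}$ across this set. Testing with $\eta\chi_\varepsilon$ then shows that \eqref{eq:lift} holds across it.

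Thus $s_1$ is H\"older continuous in $(a^{1/4},b^{1/4})$, and by symmetry so is $s_2$. Then $\kappa$ is H\"older continuous in $(Y,Z)$, and $s_1$ is $\cC^1$. The same argument applies to $s_2$.
\end{proof}

For $\varphi\in\cP\setminus\{\pm U\}$, the graph of $\varphi$ consists of good points. We define
\[
\cK(\varphi):=\frac14\int_{-1}^1\sigma_1\,(1-\varphi')+\sigma_2\,(1+\varphi')\,dx\ge0,
\]
with $\sigma$ evaluated at $(x,\varphi(x))$. This is half the flux of $\sigma$ through the graph in the $(a,b)$-plane.

\begin{lemma}\label{lem:flux}
There is $E\in\R$ with $\cK+\cV=E$ on $\cP\setminus\{\pm U\}$. The numbers $k_0:=E-\cV(-U)$ and $k_1:=E-\cV(U)$ are nonnegative. For $0<a<1$,
\begin{equation}\label{eq:line}
\int_0^1\sigma_1(a,b)\,db=2k_0+\int_{(0,a)\times(0,1)}W,
\end{equation}
and symmetrically for $\sigma_2$. For every angle-Lipschitz $\zeta$ vanishing near $(1,1)$,
\begin{equation}\label{eq:source}
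\int_Q\big(\sigma\cdot\nabla\zeta+W\zeta\big)\,da\,db=-2k_0\,\zeta(0,0).
\end{equation}
\end{lemma}

\begin{proof}
The field $\sigma$ is continuous on the closed region between the graph of $\varphi$ and the line $z=0$, and it is $\cC^1$ in $Q$ with bounded divergence $W$. The divergence theorem and \eqref{eq:VW} give $\cK(\varphi)-\cK(0)=\cV(0)-\cV(\varphi)$. Since $\cK\ge0$ and $\cV$ is continuous, $k_0,k_1\ge0$. Formula \eqref{eq:line} is the case in which the graph is the polygonal path through $(0,1),(a,1),(a,0),(1,0)$.

By \eqref{eq:line}, identity \eqref{eq:source} holds for smooth functions of $a$ alone. Together with \eqref{eq:weak}, this proves it for all $\zeta$ that are constant near $(0,0)$. A general $\zeta$ can be made constant near $(0,0)$ by changing it in an arbitrarily small neighborhood, with uniformly bounded angle-Lipschitz constant. We conclude by dominated convergence, since $\sigma_1\theta(a)^{-1/2}$ and $\sigma_2\theta(b)^{-1/2}$ are integrable by \eqref{eq:line}.
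\end{proof}

\begin{lemma}\label{lem:corner}
The point $(0,0)$ is good if and only if $k_0=0$, and $(1,1)$ is good if and only if $k_1=0$. In particular $k_0t_0=k_1(T-t_1)=0$.
\end{lemma}

\begin{proof}
If $(0,0)$ is good, let $a\to0$ in \eqref{eq:line} to see that $k_0=0$. Conversely, let $k_0=0$. Choose $C\ge M/2$ so large that $f:=\sigma_1-C\theta(a)\le0$ on the line $a=\frac12$. By \eqref{eq:sigma}, $f$ is a weak subsolution for the operator $\partial_a^2+\partial_b((\sigma_2/\sigma_1)^{3/2}\partial_b)$, and hence so is $f_+$. Proposition \ref{prop:reg} gives $(\sigma_2/\sigma_1)^{3/2}|f_b|=O(\theta(b)^{3/4})$, locally uniformly in $a\in(0,1)$. We may therefore use test functions depending only on $a$, and find that
\[
I(a):=\int_0^1f_+(a,b)\,db
\]
is convex on $(0,1)$. Now $I(\frac12)=0$, and $I(0+)=0$ by \eqref{eq:line}. Hence $\sigma_1\le C\theta(a)$ for $a\le\frac12$. The same argument applies to $\sigma_2$, so $(0,0)$ is good.

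The statement on $(1,1)$ follows by time reversal. The last claim holds because points with $0<\tau<T$ are good.
\end{proof}

\section{Calibration and uniqueness}\label{sec:cal}

For $|x|<1$, the function $z\mapsto\tau(x,z)$ is continuous and strictly increasing on $[-U(x),U(x)]$. Let $u_*(\cdot,x)$ be its inverse, extended to $\R$ by the constants $\mp U(x)$, and put $u_*(\cdot,\pm1):=0$. Then $u_*$ is continuous.

\begin{lemma}\label{lem:ustar}
The function $u_*$ belongs to $X_T$ and has properties a)--d) of Theorem \ref{thm:main}, with $k_0,k_1$ as in Lemma \ref{lem:flux}.
\end{lemma}

\begin{proof}
The mixing zone is $\Omega'=\{\tau(x,-U(x))<t<\tau(x,U(x))\}$. In the coordinates $(a,b)$, put $t_+:=\tau(1,0)$ and define $h_+$ by
\[
\tau(h_+(t),0)=t\ \text{ on }[t_0,t_+],\qquad\tau(1,1-h_+(t))=t\ \text{ on }[t_+,t_1].
\]
Define $t_-$ and $h_-$ symmetrically. Then $h_+'=v_1(h_+,0)$ on the first open interval and $h_+'=-v_2(1,1-h_+)$ on the second. So a) follows from Proposition \ref{prop:reg}. Property b) follows from $\tau\in\cC^2(Q)$ and \eqref{eq:hodo}.

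For c) we only have to consider the four open arcs, and by symmetry only the one that corresponds to $a=0$, $0<b<1$. Beyond this arc $\nabla u_*=(0,-1)$. Let $y:=\sqrt a$. The map $(y,b)\mapsto(t,x)=(\tau,y^2-b)$ is $\cC^1$ up to $y=0$, where its Jacobian is $-\tau_y=-2s_1^{-1/2}\ne0$. So $(y,b)$ are $\cC^1$ coordinates on $\overline{\Omega'}$ near the arc. By \eqref{eq:hodo},
\[
\nabla u_*=(0,-1)+y\,G,\qquad G:=\frac{2\sqrt{s_1}}{v_1+v_2}\,(v_2,1).
\]
Here $G$ is a nonvanishing $\cC^1$ function of $(\sqrt y,b)$. Hence $yG$ is $\cC^1$ in $(y,b)$ up to $y=0$, where $\partial_y(yG)=G\ne0$. This proves c).

Since $J(\tau)<\infty$ and $F(p)\ge p_1^2/2$, formula \eqref{eq:kin} shows that $u_*\in X_T$. Next, $u=u_*$ satisfies
\begin{equation}\label{eq:field}
u_t=v_1(1-u_x)=v_2(1+u_x)
\end{equation}
for $t_0<t<t_1$ and $|x|<1$, with $v_i$ evaluated at $(x,u)$. In $\Omega'$ this is \eqref{eq:hodo}. Outside $\Omega'$ we have $u_t=0$, and either $v_1=0$, $u_x=-1$ or $v_2=0$, $u_x=1$. From \eqref{eq:field} we get $E_{kin}(t)=\cK(u_*(t,\cdot))$ on $(t_0,t_1)$. Thus d) follows from Lemmas \ref{lem:flux} and \ref{lem:corner}.
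\end{proof}

We now compare with arbitrary competitors, which need not be monotone in time. For later use we allow a different final time.

\begin{proposition}\label{prop:cal}
For all $T'>0$ and $u\in X_{T'}$ we have
\[
\cA_{T'}(u)\ge\int_Q(v_1+v_2)\,da\,db-ET'.
\]
Equality holds if and only if $u=u_*(\cdot-s,\cdot)$ for some $s$ with
\begin{equation}\label{eq:shift}
t_0+s\ge0,\qquad t_1+s\le T',\qquad k_0(t_0+s)=k_1(T'-t_1-s)=0.
\end{equation}
\end{proposition}

\begin{proof}
For $p\in\R^2$ and $v_1,v_2\ge0$ put
\[
\Gamma(p,v):=F(p)-\tfrac12p_1(v_1+v_2)+\tfrac14\big(v_1^2(1-p_2)+v_2^2(1+p_2)\big).
\]
If $|p_2|<1$, then
\[
\Gamma(p,v)=\frac{(p_1-v_1(1-p_2))^2}{4(1-p_2)}+\frac{(p_1-v_2(1+p_2))^2}{4(1+p_2)}.
\]
Checking also $p=(0,\pm1)$, we see that $\Gamma\ge0$ whenever $F(p)<\infty$, with equality exactly if $p_1=v_1(1-p_2)=v_2(1+p_2)$.

Let $u$ have finite action. Put $I_\pm:=\{t\in(0,T'):u(t,\cdot)=\pm U\}$, and let $I$ be the rest of $(0,T')$. We evaluate $v$ at $(x,u(t,x))$. The function $u_t(v_1+v_2)$ is integrable on $I\times(-1,1)$, because $\Gamma((|u_t|,u_x),v)\ge0$ and $\cK=E-\cV$ is bounded. Moreover $u_t=0$ a.e.\ on $I_\pm\times(-1,1)$, and $v(x,\cdot)$ is continuous on $[-U(x),U(x)]$ for $x\ne0$. Integrating first in $t$, we obtain from the chain rule
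\[
\frac12\int_I\int_{-1}^1u_t(v_1+v_2)\,dx\,dt=\frac12\int_D(v_1+v_2)\,dx\,dz=\int_Q(v_1+v_2)\,da\,db.
\]
Lemma \ref{lem:flux} now gives the identity
\[
\cA_{T'}(u)=\int_Q(v_1+v_2)\,da\,db-ET'+k_0|I_-|+k_1|I_+|+\int_I\int_{-1}^1\Gamma(\nabla u,v)\,dx\,dt.
\]
This proves the inequality. By \eqref{eq:field}, the stated translates give equality.

Conversely, assume equality. Then \eqref{eq:field}, and hence \eqref{eq:hodo}, holds a.e.\ on the open set $\{|u|<U\}$. Elsewhere $u_t=0$ a.e., so $u$ is nondecreasing in $t$. Therefore the open set meets each line $\{x=\text{const}\}$, $|x|<1$, in a nonempty interval, and so it is connected. By \eqref{eq:hodo}, the function $t-\tau(x,u(t,x))$ has zero gradient on it and thus equals a constant $s$. By continuity and monotonicity, $u=u_*(\cdot-s,\cdot)$. Finally, \eqref{eq:shift} expresses the boundary conditions and $k_0|I_-|=k_1|I_+|=0$.
\end{proof}

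\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:corner}, $s=0$ satisfies \eqref{eq:shift} for $T'=T$. Hence the minimizers are exactly the translates of $u_*$ that satisfy \eqref{eq:shift}. This gives e), and a)--d) follow from Lemma \ref{lem:ustar}.
\end{proof}

\section{Further properties}\label{sec:further}

\subsection{Admissibility}
In this subsection all constants are independent of $T$.

\begin{lemma}\label{lem:start}
If $-U$ is nondegenerate, there are $\eta\in(0,\frac12)$ and $C$ with $\tau(\eta,\eta)-t_0\le C$.
\end{lemma}

\begin{proof}
Nondegeneracy means that for some $\varepsilon>0$ and all $a\in[0,1]$,
\begin{equation}\label{eq:nd}
\int_0^aW(s,0)\,ds\ge4\varepsilon a,\qquad\int_0^aW(0,s)\,ds\ge4\varepsilon a.
\end{equation}
In particular $W(0,0)\ge4\varepsilon$. Define $f_1$ by $f_1(0)=0$ and
\[
f_1'(a)=\min\{W(a,0)-2\varepsilon,\ \varepsilon+\Lambda a\},\qquad\Lambda>0.
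\]
Then $f_1'(0)=\varepsilon$, and $f_1'\ge\varepsilon$ on an interval $[0,a_0]$ independent of $\Lambda$. Also $f_1(a)\ge2\varepsilon a-M^2/\Lambda$. So $f_1>0$ on $(0,1]$ for large $\Lambda$. Define $f_2$ in the same way from $W(0,\cdot)$. On the edges $a=0$ and $b=0$ we have $f_1'(a)+f_2'(b)\le W-\varepsilon$. Hence there is $\eta\in(0,\frac12)$ with $f_1'(a)+f_2'(b)<W$ whenever $\min(a,b)<\eta$.

The function
\[
\phi:=\tau(\eta,\eta)-\int_a^1f_1^{-1/2}\,ds-\int_b^1f_2^{-1/2}\,ds
\]
is a barrier on $\overline Q$ with $\sigma[\phi]=(f_1(a),f_2(b))$. By monotonicity of $\tau$, the set $\{\phi>\tau\}$ lies in $\{\min(a,b)<\eta\}$. Lemma \ref{lem:comp} gives $t_0\ge\phi(0,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adm}]
(i)$\Rightarrow$(ii). Fix $T$ with $k_0=0$, and let $K$ be the corresponding constant in \eqref{eq:bounds}. Then $\sigma\ge K^{-2}(\theta(a),\theta(b))$ componentwise. The field $(\theta(a),\theta(b))$ is tangent to $\partial Q$ and has divergence $-2z$. Its flux through the graph of $\varphi$ is therefore
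\begin{equation}\label{eq:ref}
\int_{Q\cap\{z<\varphi(x)\}}-2z\,da\,db=\frac12\int_{-1}^1(U^2-\varphi^2)\,dx .
\end{equation}
Hence $\cV(-U)-\cV(\varphi)=\cK(\varphi)\ge\frac14K^{-2}\int(U^2-\varphi^2)$ for $\varphi\ne\pm U$. The inequality in (ii) extends to $\pm U$ by continuity.

(ii)$\Rightarrow$(iii). The strict inequality is clear. Apply (ii) to the profile for which $Q\cap\{z<\varphi(x)\}=(0,a)\times(0,b)$. Use \eqref{eq:VW} and \eqref{eq:ref}, divide by $b$, and let $b\to0$. This gives
\[
\int_0^aW(s,0)\,ds\ge8c\int_0^a(1-s)\,ds\ge4ca.
\]
By symmetry \eqref{eq:nd} holds. If $\cV(U)=\cV(-U)$, then (ii) is invariant under time reversal, so $U$ is nondegenerate too.

(iii)$\Rightarrow$(i). Suppose that $T\ge1$ and $k_0>0$. We show that $T\le C$. Since $\cV(U)\le\cV(-U)$, we have $k_1\ge k_0>0$, and so $t_0=0$, $t_1=T$. The energy balance, \eqref{eq:kin}, the Cauchy-Schwarz inequality and \eqref{eq:line} give
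\[
k_0T+\int_0^T\big(\cV(-U)-\cV(u_*(t,\cdot))\big)\,dt=\frac12\int_Q(v_1+v_2)\,da\,db\le C\sqrt{1+k_0}.
\]
The integrand on the left is nonnegative. So $k_0\le C$, and then the time integral is at most $C$.

Let $\eta$ be as in Lemma \ref{lem:start}. If $\cV(U)<\cV(-U)$, then $\cV(-U)-\cV\ge c>0$ on the compact set $\{\varphi\in\cP:\varphi(0)\ge2\eta-1\}$. The profile $u_*(t,\cdot)$ lies in this set for $t\ge\tau(\eta,\eta)$. Hence $T-\tau(\eta,\eta)\le C$, and Lemma \ref{lem:start} gives $T\le C$.

If $\cV(U)=\cV(-U)$, the time reversed lemma gives $T-\tau(1-\eta,1-\eta)\le C$ after decreasing $\eta$. The compact set $\{\varphi\in\cP:|\varphi(0)|\le1-2\eta\}$ gives $\tau(1-\eta,1-\eta)-\tau(\eta,\eta)\le C$ as before. Again $T\le C$.

It remains to identify $T^*$. Take $T$ with $k_0(T)=0$ and put $T^*:=t_1-t_0$. For every $T'\ge T^*$, the shift $s=T'-t_1$ satisfies \eqref{eq:shift}. By Proposition \ref{prop:cal}, all minimizers for $T'$ are translates of $u_*$, and $k_0(T')=0$. For $T'=T^*$ only one translate is possible. If also $k_0(T'')=0$, the same argument shows that the minimizers for $\max(T,T'')$ are translates of a minimizer for $T''$. The latter is therefore a translate of $u_*$, which requires $T''\ge T^*$.
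\end{proof}

\subsection{Growth of the mixing zone}

\begin{lemma}\label{lem:asym}
If $k_0>0$, then $\tau/r^3\to\big(2/(27k_0)\big)^{1/2}$ as $r\to0$.
\end{lemma}

\begin{proof}
Here $t_0=0$, and $\gamma:=\liminf_{r\to0}\tau/r^3$ is positive by Lemma \ref{lem:cubic}.

\emph{Step 1: comparison of fluxes.} Let $\gamma'>0$ and $\phi:=\gamma'r^3$. The field $\sigma[\phi]=\frac4{9\gamma'^2}r^{-4}(a,b)$ is divergence free in the quadrant and tangent to its edges. Its flux through each vertical half line is $2k'$, where $k':=2/(27\gamma'^2)$. So it satisfies \eqref{eq:source} with $0,k'$ in place of $W,k_0$, for $\zeta$ supported near the origin. Taking $\zeta=(t-f)_+$ with $f\in\{\tau,\phi\}$, we find as $t\to0$
\[
\int_{\{f<t\}}\sigma\cdot\nabla f=2k_0t+o(t),\qquad\int_{\{f<t\}}\sigma[\phi]\cdot\nabla f=2k't .
\]
The inequality $2/\tau_a\le\phi_a/\tau_a^2+1/\phi_a$ and its analogue for $b$ give $2\sigma\cdot\nabla\tau\le(\sigma+\sigma[\phi])\cdot\nabla\phi$. If $\phi\le\tau$ near the origin, then $\{\tau<t\}\subset\{\phi<t\}$ for small $t$, and integration yields $k_0\le k'$. Exchanging the roles, $\tau\le\phi$ near the origin yields $k'\le k_0$. Thus $\gamma<\infty$, and it remains to show that $\tau/r^3$ converges.

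\emph{Step 2: a barrier of Hopf type.} We use the coordinates $y=(\sqrt a,\sqrt b)$ and denote derivatives in $y_i$ by $\partial_i$. Then $r=y_1+y_2$ and
\[
\cN[\phi]=4\sum_{i=1}^2\Big((\partial_i\phi)^{-2}-y_i(\partial_i\phi)^{-3}\partial_i^2\phi\Big).
\]
Suppose that there are $\gamma_1>\gamma$ and points $y^m\to0$ with $\tau(y^m)\ge\gamma_1r_m^3$, where $r_m:=r(y^m)>0$. We may assume $y^m/r_m\to y^\infty$. Fix $\gamma_2\in(\gamma,\gamma_1)$ and a closed disc $B\subset y^\infty+(0,\infty)^2$ on which $\gamma_2r^3\le\gamma_1$. By monotonicity,
\begin{equation}\label{eq:disc}
\tau\ge\gamma_2r^3\quad\text{on }r_mB\text{ for large }m.
\end{equation}

Let $\bar y$ be the center of $B$ and $q:=\sum_i(y_i-\bar y_i)^4$. Choose $\ell$ with $q\ge q(0)+1$ on $\{r\ge\ell\}$. The function $\psi:=e^{-\Lambda q}-e^{-\Lambda(q(0)+1)}$ is positive at $0$ and nonpositive on $\{r\ge\ell\}$. With $\cL:=\sum_i(y_i\partial_i^2+2\partial_i)$ we have
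\[
\cL\psi=\Lambda e^{-\Lambda q}\Big(\Lambda\sum_iy_i(\partial_iq)^2-\cL q\Big).
\]
In the closed quadrant the sum vanishes only at $\bar y$ and at $(0,0)$, $(\bar y_1,0)$, $(0,\bar y_2)$. At the last three points $\cL q<0$. So we can fix $\Lambda$ such that $\cL\psi\ge c>0$ on $\{r\le2\ell\}\setminus B$.

Put $\phi:=r^3e^{\varepsilon\psi}$ and $H:=3r^2e^{\varepsilon\psi}$. Then
\[
\partial_i\phi=H\Big(1+\frac{\varepsilon r}3\partial_i\psi\Big),\qquad\partial_i^2\phi=H\Big(\frac2r+2\varepsilon\partial_i\psi+\frac{\varepsilon r}3\partial_i^2\psi+\frac{\varepsilon^2r}3(\partial_i\psi)^2\Big),
\]
and therefore
\[
\cN[\phi]=4H^{-2}\Big(-\frac{\varepsilon r}3\cL\psi+O(\varepsilon^2r^2)\Big)\quad\text{on }\{0<r\le2\ell\}.
\]
Fix $\varepsilon>0$ so small that on this set $\partial_i\phi>0$ and $\gamma e^{\varepsilon\psi}\le\gamma_2$, and that $\cN[\phi]\le-c'<0$ there outside $B$. Then choose $\gamma'<\gamma$ with $\gamma'e^{\varepsilon\psi(0)}>\gamma$.

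For large $m$, the function $\phi_m(y):=\gamma'r_m^3\phi(y/r_m)$ is a barrier on $O:=\{0<r<2\ell r_m\}$. It lies below $\tau$ on $r_mB$ by \eqref{eq:disc}, and on $\{r\ge\ell r_m\}$ because $\gamma'<\gamma$. Outside $r_mB$ we have $\cN[\phi_m]\le-c'\gamma'^{-2}r_m^{-4}<W$. Lemma \ref{lem:comp}, applied to $\phi_m-\eta$ with $\eta\downarrow0$, gives $\tau\ge\phi_m$ on $O$. Letting $r\to0$, we get $\gamma\ge\gamma'e^{\varepsilon\psi(0)}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
For $t$ close to $t_0$ we have $\tau(h_+(t),0)=\tau(0,h_-(t))=t$. If $k_0>0$, the claim follows from Lemma \ref{lem:asym}.

Let $k_0=0$. By Lemma \ref{lem:corner} and Proposition \ref{prop:reg}, $s_1$ and $s_2$ are continuous and positive at the origin. Since $\tau_a=(as_1)^{-1/2}$, we get $\tau(a,0)-t_0=(2+o(1))\sqrt{a/s_1(0,0)}$. This is the claim with $\lambda_+=s_1(0,0)/4$, and likewise $\lambda_-=s_2(0,0)/4$. The divergence theorem on $(0,\varepsilon)^2$ shows, as $\varepsilon\to0$, that
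\[
s_1(0,0)+s_2(0,0)=W(0,0)=-4\partial_zV(0,-1).
\]

If $V$ is even in $x$, then $u(t,-x)$ is a minimizer with the same $t_0$ as $u$. It equals $u$ by Theorem \ref{thm:main} e).
\end{proof}

\subsection{H\"older continuous forces}
Mixed resting regions do occur if $\partial_zV$ is only H\"older continuous, whatever the exponent.

\begin{proposition}\label{prop:holder}
Let $\gamma\in(0,1)$, $V=-|z|^{1+\gamma}$ and $t_\gamma:=2/(1-\gamma)$. For $T>2t_\gamma$, problem \eqref{eq:problem} has a minimizer with $u(t,\cdot)\equiv0$ for $t_\gamma\le t\le T-t_\gamma$.
\end{proposition}

\begin{proof}
Let $\tau^\eta$ and $u^\eta$ belong to the potential $V_\eta(z):=-(z^2+\eta^2)^{(1+\gamma)/2}$. On $O:=\{z>0\}$ consider the barrier
\[
\phi^\eta(z):=T-\int_z^1\big(V_\eta(0)-V_\eta(s)\big)^{-1/2}ds .
\]
It satisfies $\cN[\phi^\eta]=-2V_\eta'<-4V_\eta'=W$, and it tends to $-\infty$ as $z\downarrow0$. By Lemma \ref{lem:comp}, $\tau^\eta\ge\phi^\eta$. Hence $u^\eta(t,\cdot)\le z$ whenever $z\in(0,1)$ and $t<\phi^\eta(z)$.

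The functions $u^\eta$ are bounded in $H^1(\Omega)$, and $V_\eta\to V$ uniformly. Since $F$ is convex and lower semicontinuous, a subsequence converges weakly in $H^1$, and a.e., to a minimizer $u$ for $V$. For each $z\in(0,1)$ we have $\lim_{\eta\to0}\phi^\eta(z)>T-t_\gamma$. Thus $u\le0$ for $t\le T-t_\gamma$. Time reversal gives $u\ge0$ for $t\ge t_\gamma$.
\end{proof}

\section{Summary and further questions}\label{sec:summary}

\subsection{The induced Boussinesq solutions}
We use the following combination of \cite[Theorem 2.1 and Lemma 2.2]{GHK}. Let $u\in X_T$ have finite action. Suppose that $\nabla u$ is continuous with $|u_x|<1$ on a nonempty open set $\Omega'$, and that $u_t=0$, $|u_x|=1$ a.e.\ outside. Let $\Delta\in\cC^0([0,T])$ vanish at $0$ and be positive elsewhere. Then the initial value problem for \eqref{eq:bou} has infinitely many weak solutions with $|\rho|=1$ a.e.\ and with $(\rho,\mathbf v)=(u_x,0)$ for $(t,x)\notin\Omega'$, whose total energy differs from
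\[
E_{tot}(t):=E_{kin}(t)-gA\int_{-L}^Lu(t,x)\,dx
\]
by at most $\Delta(t)/2$ for a.e.\ $t$. The energy of the initial data is $gAL^2$.

\begin{corollary}\label{cor:bou}
Let $V=-gAz+f(x,z)$ satisfy \eqref{eq:V} and the conditions of Theorem \ref{thm:adm}, and let $\partial_zf>0$ in $D$. Then the minimizer for $T=T^*$ induces infinitely many weak solutions of \eqref{eq:bou} with $|\rho|=1$ a.e.\ whose total energy is strictly less than $gAL^2$ for a.e.\ $t\in(0,T^*)$.
\end{corollary}

\begin{proof}
Since $k_0=0$, Theorem \ref{thm:main} d) gives $E_{tot}(t)=gAL^2-\Delta(t)$, where
\[
\Delta(t):=\int_{-L}^L\big(f(x,u(t,x))-f(x,-U(x))\big)\,dx.
\]
This function is continuous and vanishes at $0$. It is positive for $t>0$ because $t_0=0$. By Theorem \ref{thm:main} b) the quoted result applies.
\end{proof}

Together with Theorems \ref{thm:main}--\ref{thm:growth} and Remark \ref{rem:model}, this proves Theorem \ref{thm:intro}.

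\subsection{Open questions}
The partial regularity in \cite[Theorem 3.1]{GHK} also covers potentials that depend on time. Our results do not extend that part, since the potential term is then no longer linear in $\tau$. We also do not know the value of $T^*$ for \eqref{eq:model}.

Finally, the choice of $f$ remains a question of modeling. If $f$ is even in $x$, the mixing zone in Corollary \ref{cor:bou} opens like $\frac12(gA-\partial_zf(0,-L))t^2$. The least action principle therefore reproduces the rate $\frac13gAt^2$ selected by maximal dissipation in \cite{GK1,KO} exactly when $\partial_zf(0,-L)=gA/3$.

\end{document}
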